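\documentclass{article}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\osc}{\mathop{\mathrm{osc}}\nolimits}
\begin{document}

\title{Boundaries of a Group Need Not Be Cell-Like Equivalent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bestvina proved that all boundaries of a group, in the sense of $\mathcal{Z}$-structures, have the same shape, and asked whether they are cell-like equivalent. We show that they need not be, even when the action is required to extend to the boundary. A certain one-relator CAT(0) group has continuum many pairwise inequivalent boundaries. Each is the visual boundary of a CAT(0) metric on one fixed $2$-complex, and these metrics may be taken arbitrarily close, in the bi-Lipschitz sense, to one for which the action is isometric. The obstruction measures how far fine chains must travel in a covering space.
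\end{abstract}

\section{Introduction}

In this paper we construct a group whose boundaries fall into continuum many cell-like equivalence classes. To tell them apart we fix a covering space and ask, as Plaut does for weakly chained spaces (\cite{P}), which of its points can be joined by arbitrarily fine chains. The answer to that question is governed by shape. We also record how far the chains have to travel, and this turns out to be governed by cell-like type.

A \textit{$\mathcal{Z}$-structure} on a group $G$, as defined by Bestvina (\cite{B}), is a pair $(\overline{X},Z)$ with the following properties. The space $\overline{X}$ is a compact, finite dimensional absolute retract, and $Z$ is a $\mathcal{Z}$-set in it. The group $G$ acts cocompactly by covering transformations on $X=\overline{X}\setminus Z$. Finally, the translates of any compact subset of $X$ form a null family in $\overline{X}$. One calls $Z$ a \textit{boundary} of $G$. If the action extends to $\overline{X}$, the pair is an \textit{$E\mathcal{Z}$-structure} (\cite{FL}). Gromov boundaries of torsion-free hyperbolic groups and visual boundaries of torsion-free CAT(0) groups are the basic examples.

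A group may have many boundaries. Croke--Kleiner (\cite{CK}) found a CAT(0) group with non-homeomorphic visual boundaries, and Wilson (\cite{Wi}) showed that it has uncountably many. On the other hand, any two boundaries of $G$ have the same shape (\cite{B}; see \cite{GMo} for extensions). Bestvina asked whether they are always \textit{cell-like equivalent}, that is, joined by a finite sequence of compacta and cell-like maps going in either direction. The question has been studied mainly for visual boundaries, where the results we know of are positive. In particular, Guilbault--Mooney (\cite{GM1}, \cite{GM2}) obtained equivariant cell-like equivalences for a class of groups that includes the Croke--Kleiner group. We show that for $\mathcal{Z}$-structures, and even for $E\mathcal{Z}$-structures, the answer is no. Throughout the paper,
\[
G=\left\langle a_{1},b_{1},a_{2},b_{2},u\ \big|\ \big[u,[a_{1},b_{1}][a_{2},b_{2}]\big]=1\right\rangle .
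\]

\begin{theorem}
\label{main}The group $G$ has $2^{\aleph_{0}}$ $E\mathcal{Z}$-structures whose boundaries are pairwise not cell-like equivalent.
\end{theorem}

These structures are all visual compactifications, and Theorem \ref{main} is a consequence of the following more precise statement.

\begin{theorem}
\label{metrics}The group $G$ acts freely, properly and cocompactly by isometries on a CAT(0) $2$-complex $(X,d_{0})$ with the following property. For every $\lambda>1$ there are proper CAT(0) metrics $d_{t}$ on $X$, $1\leq t\leq2$, with $\lambda^{-1}d_{0}\leq d_{t}\leq\lambda d_{0}$, whose visual compactifications $\overline{X}_{t}=X\cup Z_{t}$ satisfy:

\begin{enumerate}
\item The action of $G$ extends to $\overline{X}_{t}$, and $(\overline{X}_{t},Z_{t})$ is an $E\mathcal{Z}$-structure on $G$.

\item Any given compactum is cell-like equivalent to $Z_{t}$ for at most countably many $t$.

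\item No $Z_{t}$ is cell-like equivalent to a path connected compactum.
\end{enumerate}
\end{theorem}

Parts 2 and 3 remain true if cell-like maps are replaced by $UV^{1}$-maps, or by the still larger class of $1$-acyclic maps defined in the next section.

We stress that $G$ acts on $(X,d_{t})$ by $\lambda^{2}$-bi-Lipschitz homeomorphisms and not by isometries. We do not settle the narrower form of Bestvina's question, in which both boundaries must be visual boundaries of isometric actions. Theorem \ref{metrics} does show that the cell-like type of a visual boundary is not a bi-Lipschitz invariant, even among CAT(0) spaces quasi-isometric to $G$. So a positive answer to the narrower question cannot be obtained from quasi-isometry arguments alone.

Here is the invariant. An \textit{$\varepsilon$-chain} is a finite sequence of points in which consecutive points are less than $\varepsilon$ apart. Plaut shows that a continuum is weakly chained exactly when the classes of points joined by arbitrarily fine chains are uniformly open in each of its entourage covers. He also identifies this with the shape property of pointed $1$-movability. We use the infinite cyclic cover given by a map $\theta:Z\rightarrow\mathbb{R}/\mathbb{Z}$, which carries a real valued height function. Let $\delta(x,y)$ be the least range of heights within which $x$ and $y$ can be joined by arbitrarily fine chains. Up to a bounded error, $\delta$ survives any cell-like equivalence.

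To make $\delta$ interesting we start with a complex made of flat planes and negatively curved sheets, the sheets being attached to the planes along parallel lines. We twist each plane slowly back and forth, through larger and larger numbers of turns. The sheets have so much angle to spare that the space stays CAT(0). Their boundaries now spiral onto the circles at infinity of the planes, and $\delta$ recovers the numbers of turns.

Several ingredients have clear precedents. Ferry (\cite{F}) showed that a circle with a ray spiraling onto it has the shape of a circle but is not cell-like equivalent to one; see also \cite{DV} and \cite{Mr}. Part 3 of Theorem \ref{metrics} is his obstruction, realized in the boundary of a group. Obtaining uncountably many continua from spirals that reverse direction goes back to Waraszkiewicz (\cite{W}). The function $\delta$ is a version of the height distance on a Reeb graph (\cite{BGW}). Assembling a boundary of a relatively hyperbolic group from chosen boundaries of its peripheral subgroups is an idea of Dahmani (\cite{Da}), although our construction is metric and does not use his theorem.

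\section{Background}

A \textit{compactum} is a compact metric space, and maps are continuous. A surjection between compacta is \textit{cell-like} if each fiber has the shape of a point. We call it \textit{$1$-acyclic} if each fiber $F$ is connected and $\check{H}^{1}(F;\mathbb{Z})=0$. Cell-like maps and $UV^{1}$-maps are $1$-acyclic. Two compacta are \textit{$1$-acyclically equivalent} if they are joined by a finite sequence of $1$-acyclic maps going in either direction.

For a compactum $Z$, the group $\check{H}^{1}(Z;\mathbb{Z})$ is naturally the group $[Z,\mathbb{R}/\mathbb{Z}]$ of homotopy classes of maps to the circle, and it is countable. By the Vietoris--Begle Theorem (\cite{S}, Theorem 6.9.15), a $1$-acyclic map $W\rightarrow Z$ induces a bijection $[Z,\mathbb{R}/\mathbb{Z}]\rightarrow[W,\mathbb{R}/\mathbb{Z}]$. Two points of a compactum are joined by arbitrarily fine chains if and only if they lie in the same component. A surjection of compacta with connected fibers induces a bijection between their sets of components.

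For CAT(0) spaces we refer to \cite{BH}. Let $X$ be a proper CAT(0) space and $\overline{X}=X\cup\partial X$ its visual compactification, which is a compactum. For $o\in X$ and $\xi\in\partial X$, a sequence $x_{n}$ converges to $\xi$ if and only if the geodesics $[o,x_{n}]$ converge to the ray from $o$ to $\xi$. We will use three consequences.

\begin{enumerate}
\item[(C1)] If $x_{n}\rightarrow\xi$ and $d(x_{n},y_{n})$ is bounded, then $y_{n}\rightarrow\xi$.

\item[(C2)] If $z_{n}\in[o,x_{n}]$ and $z_{n}\rightarrow\xi$, then $x_{n}\rightarrow\xi$.

\item[(C3)] If $x_{n}\rightarrow\xi$ and $y_{n}\rightarrow\xi$, then there are paths in $X$ from $x_{n}$ to $y_{n}$ that converge uniformly to $\xi$.
\end{enumerate}

For (C3), let $R_{n}\rightarrow\infty$ so slowly that the points of $[o,x_{n}]$ and $[o,y_{n}]$ at distance $R_{n}$ from $o$ are eventually within distance $1$ of each other. Go down the first geodesic to that radius, cross over, and go up the second.

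If $X$ is also a locally finite $2$-complex, then $\overline{X}$ is an absolute retract in which $\partial X$ is a $\mathcal{Z}$-set. This is the standard consequence of contracting along geodesics, and involves no group action (\cite{B}, \cite{Gu}). Moreover $\dim\overline{X}\leq2$, since $\overline{X}$ is an inverse limit of closed balls in $X$.

We write $\osc_{A}f=\sup_{A}f-\inf_{A}f$. For $A,A^{\prime}\subset[0,\infty)$, the notation $A\sim A^{\prime}$ means that their Hausdorff distance is finite.

\section{Chains of bounded height}

Let $Z$ be a compactum and $\theta:Z\rightarrow\mathbb{R}/\mathbb{Z}$ a map. The associated covering space is
\[
Z^{\theta}=\{(z,s)\in Z\times\mathbb{R}:\theta(z)=s\bmod1\},
\]
and its \textit{height function} is $h(z,s)=s$. Each set $h^{-1}([a,b])$ is compact.

\begin{definition}
For $x,y\in Z^{\theta}$, let $\delta(x,y)\in[0,\infty]$ be the infimum of $b-a$ over all intervals $[a,b]$ such that $x$ and $y$ are joined by arbitrarily fine chains in $h^{-1}([a,b])$. Equivalently, $\delta(x,y)$ is the infimum of $\osc_{\Gamma}h$ over all continua $\Gamma\subset Z^{\theta}$ containing $x$ and $y$. We call $\theta$ joining if any two points of $Z$ have lifts $x,y$ with $\delta(x,y)<\infty$.
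\end{definition}

\begin{example}
Let $Z$ be the unit circle together with a disjoint ray spiraling onto it, and let $\theta$ be the angle. In $Z^{\theta}$ each lift of the ray is asymptotic to the lift of the circle, so any two points of $Z^{\theta}$ are joined by arbitrarily fine chains. However, an $\varepsilon$-chain from the ray to the circle has to climb higher and higher as $\varepsilon\rightarrow0$. Thus $\theta$ is not joining.
\end{example}

\begin{definition}
For $x\in Z^{\theta}$ and $L\geq0$, the return set is
\[
R(x,L)=\{\delta(x,y):\ y\in Z^{\theta},\ \delta(x,y)<\infty,\ |h(x)-h(y)|\leq L\}.
\]
The spectrum of $\theta$ is the collection of all unbounded sets $A\subset[0,\infty)$ for which there is some $x\in Z^{\theta}$ such that $R(x,L)\sim A$ for all sufficiently large $L$.
\end{definition}

\begin{proposition}
\label{inv}The spectrum of $\theta$, and whether $\theta$ is joining, depend only on the homotopy class of $\theta$. If $Z$ and $Z^{\prime}$ are $1$-acyclically equivalent, there is a bijection $[Z,\mathbb{R}/\mathbb{Z}]\rightarrow[Z^{\prime},\mathbb{R}/\mathbb{Z}]$ that preserves both.
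\end{proposition}

\begin{proof}
If $\theta^{\prime}$ is homotopic to $\theta$, then $\theta^{\prime}=\theta+b\bmod1$ for some map $b:Z\rightarrow\mathbb{R}$. Let $c=2\max|b|$, and identify the two covers by $(z,s)\mapsto(z,s+b(z))$. Differences of heights change by at most $c$. Hence $\delta$ and $\delta^{\prime}$ are finite on the same pairs and differ there by at most $c$. It follows that $R^{\prime}(x,L)$ lies in the closed $c$-neighborhood of $R(x,L+c)$, and likewise with the roles exchanged. If $R(x,L)\sim A$ for all $L\geq L_{0}$, then $R^{\prime}(x,L)\sim A$ for all $L\geq L_{0}+c$. This proves the first statement.

Now let $f:W\rightarrow Z$ be $1$-acyclic. The map $\widetilde{f}:W^{\theta\circ f}\rightarrow Z^{\theta}$ given by $\widetilde{f}(w,s)=(f(w),s)$ preserves height. Over each interval $[a,b]$ it is a surjection of compacta with connected fibers, so it induces a bijection of components. Therefore $\delta(x,y)=\delta(\widetilde{f}x,\widetilde{f}y)$ and $R(x,L)=R(\widetilde{f}x,L)$. Consequently $\theta$ and $\theta\circ f$ have the same spectrum, and one is joining if and only if the other is. Since $\theta\mapsto\theta\circ f$ is a bijection on homotopy classes, the second statement follows by induction on the length of the equivalence.
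\end{proof}

\begin{corollary}
\label{count}Let $Z$ be a compactum.

\begin{enumerate}
\item Only countably many different spectra occur among all circle valued maps on all compacta $1$-acyclically equivalent to $Z$.

\item If $Z$ is $1$-acyclically equivalent to a path connected compactum, then every map $Z\rightarrow\mathbb{R}/\mathbb{Z}$ is joining.
\end{enumerate}
\end{corollary}

\begin{proof}
The set $[Z,\mathbb{R}/\mathbb{Z}]$ is countable, and on a path connected compactum every $\theta$ is joining because paths lift. Apply Proposition \ref{inv}.
\end{proof}

\section{The complex and its boundaries}

Let $\Sigma$ be the torus formed from two triangles, with one vertex and three edges, and let $e$ be one of the edges. Let $T$ be the genus two surface with one boundary component obtained from a $9$-gon with boundary word $[a_{1},b_{1}][a_{2},b_{2}]e^{-1}$. Cut the $9$-gon by diagonals into $7$ triangles. Then $T$ has one vertex, one boundary edge $e$, and $10$ interior edges. Glue $T$ to $\Sigma$ along $e$. The resulting complex has fundamental group $G$, and we let $X$ be its universal cover.

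The link of the vertex of $T$ is an arc made of $21$ corners. Its $20$ inner vertices are the ends of the interior edges. Call an interior edge \textit{deep} if each of its two ends is at least $4$ corners away from both endpoints of this arc. Only $6$ of the $20$ ends fail this condition, so deep edges exist. We use the same word for their lifts to $X$.

The components of the preimages of $\Sigma$, $T$ and $e$ in $X$ will be called \textit{planes}, \textit{sheets} and \textit{lines}. They are the universal covers of $\Sigma$, $T$ and $e$. Each line lies in exactly one plane and is a boundary component of exactly one sheet. The planes and sheets, joined along lines, form the Bass--Serre tree of the amalgam. Each vertex of $X$ lies on exactly one line. All vertices of a sheet lie on its boundary, so each interior edge separates the sheet, and the dual graph of its triangulation is a tree.

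Let $\ell$ be a line, with plane $P$ and sheet $S$. We write $X(\ell)$ for the closure of the component of $X\setminus P$ that contains $S\setminus\ell$. We write $X^{\ast}(\ell)$ for the complement of that component, so that $P\subset X^{\ast}(\ell)$. Then $X(\ell)$ is the union of $S$ and the pairwise disjoint sets $X^{\ast}(m)$, where $m$ runs over the other boundary lines of $S$.

\begin{definition}
Assign to each edge of $X$ a length in $[0.99,1.01]$, and make each triangle Euclidean with these side lengths. The resulting length metric is called admissible if, at every vertex, the six angles that belong to a plane add up to $2\pi$.
\end{definition}

The metric $d_{0}$ in which all edges have length $1$ is admissible and $G$-invariant. Every admissible metric is bi-Lipschitz to $d_{0}$, with a constant that tends to $1$ as the edge lengths tend uniformly to $1$. All angles of all triangles lie between $58^{\circ}$ and $62^{\circ}$. For the rest of this section we fix an admissible metric.

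\begin{lemma}
\label{cat}$X$ is a proper CAT(0) space, and each plane is convex and isometric to the Euclidean plane. If a deep edge $A$ joins a vertex $v$ of a plane $P$ to a plane $P^{\prime}$, then $P^{\prime}\neq P$, and every geodesic from a point of $A\cup P^{\prime}$ to a point of $P$ first meets $P$ at $v$.
\end{lemma}

\begin{proof}
The link of a vertex is a circle of length $2\pi$, coming from its plane, with an arc of $21$ corners attached at two of its points. The arc is longer than $2\pi$, so the link condition holds. Every point has a neighborhood in a finite subcomplex, so $X$ is locally CAT(0) (\cite{BH}, II.5). It is proper because it is bi-Lipschitz to $d_{0}$. By the Cartan--Hadamard Theorem it is CAT(0), and in particular local geodesics are geodesics.

A plane is flat and complete in its intrinsic metric. Its straight segments are local geodesics of $X$, because the attached arcs give no shortcuts in the links. Hence planes are convex. At each end of $A$, the direction of $A$ has distance at least $4\cdot58^{\circ}>180^{\circ}$ in the link from every direction in the plane. So a segment in $P^{\prime}$, followed by $A$, followed by a segment in $P$, is a geodesic. Since $A\not\subset P$, convexity gives $P^{\prime}\neq P$, and the last assertion follows.
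\end{proof}

Let $\ell$ be a line with plane $P$ and sheet $S$, and let $v_{j}$, $j\in\mathbb{Z}$, be its vertices in order. Independently of the metric, choose a deep edge $A_{j}$ at $v_{j}$, and let $P_{j}$ be the plane through its other end. By Lemma \ref{cat} the planes $P_{j}$ are distinct from $P$ and from each other. The edges $A_{j}$ are therefore disjoint. They cut $S$ into closed pieces $S_{j}$, where $S_{j}$ lies between $A_{j}$ and $A_{j+1}$ and meets $\ell$ in the edge $[v_{j},v_{j+1}]$.

Define the \textit{block} $V_{j}=V_{\ell,j}$ to be the union of $S_{j}$ and all the sets $X^{\ast}(m)$, where $m\neq\ell$ is a boundary line of $S$ that meets $S_{j}$. The blocks are connected subcomplexes, and their union is $X(\ell)$. The block $V_{j}$ contains $P_{j}$ and $P_{j+1}$, and it is disjoint from $V_{k}$ when $|j-k|\geq2$. Writing $\mathrm{Fr}$ for the frontier in $X$, we have
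\begin{equation}
\mathrm{Fr}\,(V_{i}\cup\cdots\cup V_{k})\subset P\cup(A_{i}\cup P_{i})\cup(A_{k+1}\cup P_{k+1}).\label{fr}
\end{equation}
This also holds for $i=-\infty$ or $k=\infty$, with the corresponding terms omitted.

We now define a function $f_{P}:X\rightarrow P$, which is not continuous but does not depend on the metric. For $x\in P$ put $f_{P}(x)=x$. For $x\notin P$, choose a block $V_{\ell,j}$ with $\ell\subset P$ that contains $x$, and put $f_{P}(x)=v_{j}$. Note that $f_{P}(V_{\ell,j})$ lies within distance $2$ of $v_{j}$.

\begin{lemma}
\label{gate}Let $P$ be a plane.

\begin{enumerate}
\item Every geodesic from a point $x$ to a point of $P$ passes within distance $2$ of $f_{P}(x)$.

\item For $\xi\in\partial P$, we have $x_{n}\rightarrow\xi$ if and only if $f_{P}(x_{n})\rightarrow\xi$. If $x_{n}\rightarrow\xi\in\partial X\setminus\partial P$, then $f_{P}(x_{n})$ is bounded.

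\item Distinct planes have disjoint boundaries, and the planes form a null family in $\overline{X}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part, let $x\in V_{j}\setminus P$. If the geodesic stays in $V_{j}$ until it reaches $P$, then it first meets $P$ in $[v_{j},v_{j+1}]$. Otherwise, by (\ref{fr}), it meets $A_{k}\cup P_{k}$ for $k=j$ or $k=j+1$ before it reaches $P$. It then passes through $v_{k}$ by Lemma \ref{cat}.

For the second part, take $o\in P$. By the first part, (C1) and (C2), if $f_{P}(x_{n})\rightarrow\zeta\in\partial P$ then $x_{n}\rightarrow\zeta$. It remains only to rule out that $x_{n}\rightarrow\xi\in\partial P$ while $d(o,f_{P}(x_{n}))\leq M$ for all $n$. In that case let $p$ be the point at distance $M+3$ from $o$ on the ray from $o$ to $\xi$, so that $p\in P$. The geodesics $[p,x_{n}]$ all pass within $M+2$ of $o$. But they converge to the part of that ray beyond $p$, a contradiction.

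Any plane $Q\neq P$ lies in one of the blocks at $P$, so $f_{P}$ is bounded on $Q$ and $\partial Q\cap\partial P=\varnothing$. Finally, let $Q_{n}$ be distinct planes. They leave every bounded set, so after passing to a subsequence $f_{Q_{n}}(o)$ converges to some $\zeta\in\partial X$. For any $x_{n}\in Q_{n}$, the geodesic $[o,x_{n}]$ passes within $2$ of $f_{Q_{n}}(o)$, so $x_{n}\rightarrow\zeta$. Hence the diameters of the $Q_{n}$ in $\overline{X}$ tend to $0$.
\end{proof}

Let $\Lambda_{j}=\Lambda_{\ell,j}$ be the intersection of $\partial X$ with the closure of $V_{\ell,j}$ in $\overline{X}$.

\begin{lemma}
\label{conn}Each $\Lambda_{j}$ is a continuum.
\end{lemma}

\begin{proof}
The set $\Lambda_{j}$ is compact and contains $\partial P_{j}$. Suppose that it is covered by disjoint open subsets $N_{0},N_{1}$ of $\overline{X}$, both of which meet it. There is a closed ball $B\subset X$ with $V_{j}\setminus B\subset N_{0}\cup N_{1}$. If $Q\subset V_{j}$ is a plane, then $Q\cap B$ is compact and convex. So $Q\setminus B$ is connected and lies in a single $N_{i}$, and we give all vertices of $Q$ the label $i$. This labels every vertex of $V_{j}$ except $v_{j}$ and $v_{j+1}$. To these two we give the label of $P_{j}$.

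Call an edge of $V_{j}$ \textit{mixed} if its ends have different labels. An edge that misses $B$, $v_{j}$ and $v_{j+1}$ lies in a single $N_{i}$, and both its ends have label $i$. So there are only finitely many mixed edges. No edge of a plane is mixed, and neither is $A_{j}$. Thus each mixed edge is an interior edge of a sheet. It lies in two triangles of $V_{j}$, unless it is $A_{j+1}$, which lies in one. Each triangle has either no mixed edges or exactly two.

Form the graph whose vertices are the mixed edges, two being adjacent when they lie in a common triangle of $V_{j}$. This graph is finite. It has no cycles, because the dual graphs of the sheets are trees. All its vertices have degree two, except for at most one vertex of degree one. Such a graph must be empty.

Since $V_{j}$ is connected, all its vertices therefore have the same label, say $0$. Then every triangle of $V_{j}$ outside some bounded set lies in $N_{0}$. Hence $\Lambda_{j}$ misses $N_{1}$, a contradiction.
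\end{proof}

\begin{proposition}
\label{chain}Let $P$ be a plane. The continua $\Lambda_{\ell,j}$ with $\ell\subset P$ form a locally finite cover of $\partial X\setminus\partial P$. Two different ones meet if and only if they belong to the same line and have consecutive indices. There is a map $\sigma:\partial X\rightarrow P\cup\partial P$ that is the identity on $\partial P$ and takes each $\Lambda_{\ell,j}$ onto the edge $[v_{j},v_{j+1}]$ of $\ell$.
\end{proposition}

\begin{proof}
By Lemma \ref{gate}, each $\Lambda_{\ell,j}$ misses $\partial P$. By the same lemma, each point of $\partial X\setminus\partial P$ has a neighborhood in $\overline{X}$ that misses $P$ and meets only finitely many of the blocks at $P$. This proves the first statement.

The continua $\Lambda_{j}$ and $\Lambda_{j+1}$ both contain $\partial P_{j+1}$. Conversely, suppose that $\xi\in\Lambda_{\ell,j}\cap\Lambda_{\ell^{\prime},k}$. By (C3) there are paths from $V_{\ell,j}$ to $V_{\ell^{\prime},k}$ that converge uniformly to $\xi$. They eventually miss $P$, so $\ell=\ell^{\prime}$. Suppose that $k\geq j+2$. The paths must cross the frontiers of $\bigcup_{i\leq j}V_{i}$ and of $\bigcup_{i\geq k}V_{i}$, and they eventually miss $A_{j+1}$ and $A_{k}$. By (\ref{fr}) they eventually meet both $P_{j+1}$ and $P_{k}$. Then $\xi\in\partial P_{j+1}\cap\partial P_{k}$, contrary to Lemma \ref{gate}.

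By Urysohn's Lemma there are maps $\Lambda_{j}\rightarrow[v_{j},v_{j+1}]$ taking $\Lambda_{j}\cap\Lambda_{j-1}$ to $v_{j}$ and $\Lambda_{j}\cap\Lambda_{j+1}$ to $v_{j+1}$. They are onto by Lemma \ref{conn}, and they fit together to define $\sigma$ continuously on $\partial X\setminus\partial P$. It remains to check continuity at $\xi\in\partial P$. Let $\xi_{n}\rightarrow\xi$ with $\xi_{n}\notin\partial P$. Choose $x_{n}$ in a block whose closure contains $\xi_{n}$, so close to $\xi_{n}$ that $x_{n}\rightarrow\xi$. Then $f_{P}(x_{n})\rightarrow\xi$, and $d(f_{P}(x_{n}),\sigma(\xi_{n}))\leq4$. So $\sigma(\xi_{n})\rightarrow\xi$ by (C1).
\end{proof}

Put $E_{\ell}=\bigcup_{j}\Lambda_{\ell,j}$. The sets $E_{\ell}$ with $\ell\subset P$ are disjoint, connected and open in $\partial X$, and $\sigma(E_{\ell})=\ell$. The closure of each of them meets $\partial P$, so $\partial X$ is connected.

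\section{Twisted metrics}

Identify one plane, in the metric $d_{0}$, with $\mathbb{C}$, placing $0$ at the center of a triangle. Transport these coordinates to every other plane by some element of $G$. The stabilizer of a plane acts on it by translations. Hence, in coordinates, every $g\in G$ maps each plane to its image by a translation.

Fix $0<\eta\leq10^{-3}$. For $1\leq t\leq2$ define $\varphi=\varphi_{t}:[0,\infty)\rightarrow[0,\infty)$ as follows. It vanishes on $[0,1]$. Thereafter, as a function of $\log\rho$, its graph is a succession of tents with slopes $\pm\eta$. The $n$th tent, $n\geq1$, rises from $0$ to height $t4^{n}$ and returns to $0$. Let $I_{n}=[\rho_{n-1},\rho_{n}]$ be the interval of values of $\rho$ that it occupies, with $\rho_{0}=1$. Define
\[
\tau(z)=z\,e^{2\pi i\varphi(|z|)}.
\]
If $0<|w|\leq|z|$, then
\[
|\tau(z)-\tau(w)|\leq|z-w|+2\pi\eta|w|\log\frac{|z|}{|w|}\leq(1+2\pi\eta)|z-w|.
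\]
The inverse of $\tau$ has the same form with $-\varphi$ in place of $\varphi$, so $\tau$ is $(1+2\pi\eta)$-bi-Lipschitz.

Give each edge $[z,w]$ of each plane the length $|\tau(z)-\tau(w)|$, and give all other edges of $X$ the length $1$. Let $d_{t}$ be the resulting metric, and write $\overline{X}_{t}=X\cup Z_{t}$ for its visual compactification, which exists by the next lemma.

\begin{lemma}
\label{twist}The metric $d_{t}$ is admissible. For each plane $P$ there is an isometry $(P,d_{t})\rightarrow\mathbb{C}$ that is at bounded distance from $\tau$.
\end{lemma}

\begin{proof}
All edge lengths lie in $[0.99,1.01]$. Let $\widehat{\tau}:P\rightarrow\mathbb{C}$ be affine on triangles and agree with $\tau$ on vertices. Replace $\varphi$ by $s\varphi$ and let $s$ go from $0$ to $1$. The image of each triangle moves continuously and never degenerates, so $\widehat{\tau}$ preserves the orientation of every triangle. The six angles at a vertex therefore add up to a multiple of $2\pi$. Each is between $58^{\circ}$ and $62^{\circ}$, so the sum is $2\pi$. Thus $d_{t}$ is admissible, and $\widehat{\tau}$ is a local isometry from the complete space $(P,d_{t})$ to $\mathbb{C}$, hence an isometry. It is at bounded distance from $\tau$ because both maps are Lipschitz and they agree on vertices.
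\end{proof}

\begin{proposition}
\label{spec}There is a map $\theta_{t}:Z_{t}\rightarrow\mathbb{R}/\mathbb{Z}$ that is not joining, and whose spectrum consists exactly of the sets $A$ with $A\sim\{t4^{n}:n\geq1\}$.
\end{proposition}

\begin{proof}
Fix a plane $P$, and let $\sigma$ be given by Proposition \ref{chain} for the metric $d_{t}$. No line passes through $0$, so for $\xi\notin\partial P$ we may put
\[
\theta_{t}(\xi)=\frac{1}{2\pi}\arg\tau(\sigma(\xi)).
\]
By Lemma \ref{twist}, the function $\frac{1}{2\pi}\arg\tau$ extends continuously to $\partial P$, and the extension maps $\partial P$ homeomorphically onto $\mathbb{R}/\mathbb{Z}$. We use this extension to define $\theta_{t}$ on $\partial P$. Then $\theta_{t}$ is continuous. We also write $\sigma$ for the composition of $\sigma$ with the covering projection.

On a line $\ell\subset P$ choose a continuous branch $\vartheta$ of $\frac{1}{2\pi}\arg$, so that $\osc_{\ell}\vartheta\leq\frac{1}{2}$. Put $H(z)=\vartheta(z)+\varphi(|z|)$. The part of the cover over $E_{\ell}$ is a disjoint union of open copies $E_{\ell}^{k}$ of $E_{\ell}$, $k\in\mathbb{Z}$, and on $E_{\ell}^{k}$ we have $h=H\circ\sigma+k$.

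We claim that a continuum $\Gamma$ containing a point $x\in E_{\ell}^{k}$ lies in $E_{\ell}^{k}$. Since $H$ is unbounded above toward both ends of $\ell$, there are points $w,w^{\prime}\in\ell$ on opposite sides of $\sigma(x)$ at which $H+k>\max_{\Gamma}h$. Consider the set of $y\in\Gamma\cap E_{\ell}^{k}$ with $\sigma(y)$ strictly between $w$ and $w^{\prime}$. It contains $x$ and is open in $\Gamma$. It is also the intersection of $\Gamma$ with the compact set $E_{\ell}^{k}\cap\sigma^{-1}([w,w^{\prime}])$. So it is all of $\Gamma$, which proves the claim.

It follows that $\theta_{t}$ is not joining. It also follows that a continuum through a point $x$ over $\partial P$ stays over $\partial P$, where $h$ is a homeomorphism onto $\mathbb{R}$. For such $x$ we get $R(x,L)=[0,L]$, so these points contribute nothing to the spectrum.

Next let $x,y\in E_{\ell}^{k}$, and let $J$ be the segment of $\ell$ from $\sigma(x)$ to $\sigma(y)$. The image under $\sigma$ of any continuum containing $x$ and $y$ contains $J$. On the other hand, $x$ and $y$ lie in the copy of a continuum $\Lambda_{i}\cup\cdots\cup\Lambda_{j}$ whose image is within distance $1$ of $J$ in the coordinates of $P$. Since $\varphi$ is $\eta$-Lipschitz, we obtain
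\begin{equation}
\Big|\,\delta(x,y)-\osc_{z\in J}\varphi(|z|)\,\Big|\leq1.\label{osc}
\end{equation}

Fix $x\in E_{\ell}^{k}$, and choose $m$ with $|\sigma(x)|<\rho_{m-1}$. Let $L\geq\varphi(|\sigma(x)|)+1$. We will show that $R(x,L)\sim\{t4^{n}:n\geq1\}$, which completes the proof.

Suppose that $\delta(x,y)<\infty$ and $|h(x)-h(y)|\leq L$. Then $y\in E_{\ell}^{k}$ and $\varphi(|\sigma(y)|)\leq2L$. If $|\sigma(y)|\leq\rho_{m}$, then $\delta(x,y)\leq t4^{m}+1$ by (\ref{osc}). Otherwise $|\sigma(y)|\in I_{n}$ for some $n>m$. In that case $\{|z|:z\in J\}$ is an interval that contains $I_{n-1}$ and has right endpoint $|\sigma(y)|$. The minimum of $\varphi$ on it is $0$. The maximum is $t4^{n}$ if the interval reaches the peak of the $n$th tent, and is $\max\{t4^{n-1},\varphi(|\sigma(y)|)\}$ if it does not. By (\ref{osc}), $\delta(x,y)$ is within $2L+1$ of $t4^{n}$ or of $t4^{n-1}$.

Conversely, let $n\geq m$. Since $\sigma(E_{\ell})=\ell$, there is some $y\in E_{\ell}^{k}$ with $|\sigma(y)|=\rho_{n}$. Then $|h(x)-h(y)|\leq L$, and $\delta(x,y)$ is within $1$ of $t4^{n}$ by (\ref{osc}).
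\end{proof}

\section{Remaining properties of $\overline{X}_{t}$}

We still have to extend the action of $G$ to $\overline{X}_{t}$. For this we show that the compactification given by an admissible metric is determined by what it does to the planes. Call a point of $\partial X$ \textit{flat} if it lies in the boundary of a plane. A \textit{barrier} is a union of finitely many planes and edges. The closure of a barrier in $\overline{X}$ meets $\partial X$ only in flat points.

\begin{lemma}
\label{barrier}Give $X$ an admissible metric. Suppose that $x_{n}\rightarrow\xi$ and $y_{n}\rightarrow\zeta$, where $\xi,\zeta\in\partial X$ are distinct and $\xi$ is not flat. Then there is a barrier that meets every path from $x_{n}$ to $y_{n}$, for all large $n$.
\end{lemma}

\begin{proof}
Let $o$ be a vertex and $\gamma$ the ray from $o$ to $\xi$. For any barrier $\Theta$, a tail of $\gamma$ misses $\Theta$. Say that $\Theta$ \textit{cuts off} $\xi$ if $o\notin\Theta$ and this tail lies in a component of $X\setminus\Theta$ that does not contain $o$.

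It suffices to find barriers $\Theta_{k}$ that cut off $\xi$, leave every bounded set, and have diameters in $\overline{X}$ tending to $0$. Indeed, each $\Theta_{k}$ meets $\gamma$, so the $\Theta_{k}$ converge uniformly to $\xi$. By (C2), so do the sets $\{x:[o,x]\cap\Theta_{k}\neq\varnothing\}$. For a suitable $k$ and all large $n$, the point $y_{n}$ therefore lies in the component of $X\setminus\Theta_{k}$ containing $o$. By (C3), $x_{n}$ lies in the component containing the tail of $\gamma$ for all large $n$.

If infinitely many planes cut off $\xi$, they serve as the $\Theta_{k}$ by Lemma \ref{gate}. Suppose that only finitely many do. Among these and the plane through $o$, let $P$ be one that is farthest from the latter in the Bass--Serre tree. A tail of $\gamma$ lies in $X(\ell)\setminus\ell$ for some line $\ell\subset P$, and $o\in X^{\ast}(\ell)$. Let $S$ be the sheet at $\ell$. If $m$ is another boundary line of $S$, then the plane through $m$ does not cut off $\xi$, so no tail of $\gamma$ lies in $X^{\ast}(m)$. Hence there are points $z_{n}\in\gamma$ in the interior of $S$ with $z_{n}\rightarrow\xi$.

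Passing to a subsequence, we may assume that the triangles containing the $z_{n}$ converge to an end of the dual tree of $S$. Follow the ray to this end from a triangle with a side on $\ell$, and let $B_{1},B_{2},\ldots$ be the edges that it crosses. Let $F_{k}\subset S$ be the closed far side of $B_{k}$. Each $F_{k}$ is connected and contains all but finitely many $z_{n}$. Each compact set misses $F_{k}$ for all large $k$.

We claim that no boundary line $m$ of $S$ meets infinitely many $B_{k}$. Suppose that one does, and consider the edges $A_{j}$ and pieces $S_{j}$ defined for the line $m$. Given $N$, choose $k$ such that $B_{k}$ meets $m$ and $F_{k}$ misses $A_{-N},\ldots,A_{N}$. Then $F_{k}$ contains a vertex $v_{i}$ of $m$ with $|i|>N$. Being connected, it misses $S_{-N}\cup\cdots\cup S_{N-1}$. So $f_{Q}(z_{n})$ is unbounded, where $Q$ is the plane through $m$. By Lemma \ref{gate}, $\xi\in\partial Q$. This contradiction proves the claim.

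Let $\Theta_{k}$ be the union of $B_{k}$ and the planes through its ends. By the claim, each plane occurs for only finitely many $k$. So the $\Theta_{k}$ leave every bounded set, and by (C1) and Lemma \ref{gate} their diameters in $\overline{X}$ tend to $0$. For large $k$ the line $\ell$ misses $B_{k}$, hence misses $F_{k}$. Take the union of $F_{k}$ and the sets $X^{\ast}(m)$ for all lines $m\subset F_{k}$. It contains all but finitely many $z_{n}$, it does not contain $o$, and its frontier lies in $\Theta_{k}$. Thus $\Theta_{k}$ cuts off $\xi$ for all large $k$.
\end{proof}

\begin{proposition}
\label{compare}Let $d$ and $d^{\prime}$ be admissible metrics. Suppose that for every plane $P$ the identity map $(P,d)\rightarrow(P,d^{\prime})$ extends to a homeomorphism of visual compactifications. Then the same is true of the identity map $(X,d)\rightarrow(X,d^{\prime})$.
\end{proposition}

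\begin{proof}
Suppose that $x_{n}$ and $y_{n}$ converge to the same boundary point $\xi$ for $d$, and converge to $\xi^{\prime}$ and $\zeta^{\prime}$, respectively, for $d^{\prime}$. By compactness and symmetry it is enough to show that $\xi^{\prime}=\zeta^{\prime}$. Recall that the functions $f_{P}$ are the same for both metrics.

If $\xi\in\partial P$, then $f_{P}(x_{n})$ and $f_{P}(y_{n})$ converge to $\xi$ by Lemma \ref{gate}. By hypothesis they have a common limit for $d^{\prime}$ as well. Lemma \ref{gate} for $d^{\prime}$ now gives $\xi^{\prime}=\zeta^{\prime}$.

If $\xi$ is not flat, then $f_{P}(x_{n})$ is bounded for every $P$, so $\xi^{\prime}$ is not flat either. Suppose that $\xi^{\prime}\neq\zeta^{\prime}$. Lemma \ref{barrier} for $d^{\prime}$ gives a barrier that meets every path from $x_{n}$ to $y_{n}$ for large $n$. By (C3) for $d$, there are such paths converging uniformly to $\xi$. So $\xi$ lies in the closure of the barrier and is flat, a contradiction.
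\end{proof}

\begin{proof}[Proof of Theorem \ref{metrics}]
Choose $\eta$ so small that $\lambda^{-1}d_{0}\leq d_{t}\leq\lambda d_{0}$ for all $t$. By Lemmas \ref{cat} and \ref{twist}, the metrics $d_{0}$ and $d_{t}$ are proper and CAT(0). So $\overline{X}_{t}$ is a finite dimensional compact absolute retract with $Z_{t}$ as a $\mathcal{Z}$-set. The translates of a compact subset of $X$ have uniformly bounded $d_{t}$-diameter, and only finitely many of them meet any given ball. By (C1) they form a null family. Hence $(\overline{X}_{t},Z_{t})$ is a $\mathcal{Z}$-structure on $G$.

Let $g\in G$ and put $d^{\prime}(x,y)=d_{t}(gx,gy)$, which is an admissible metric. On a plane $P$, the element $g$ is given in coordinates by some translation $z\mapsto z+w$. By Lemma \ref{twist}, there are isometries from $(P,d_{t})$ and from $(P,d^{\prime})$ to $\mathbb{C}$ that are at bounded distance from $\tau(z)$ and from $\tau(z+w)$, respectively. Since $\tau$ is Lipschitz, these two isometries are at bounded distance from each other. So the hypothesis of Proposition \ref{compare} holds for $d_{t}$ and $d^{\prime}$. As $g:(X,d^{\prime})\rightarrow(X,d_{t})$ is an isometry, $g$ extends to a homeomorphism of $\overline{X}_{t}$. This proves Part 1.

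If $t,t^{\prime}\in[1,2]$ are distinct, the distance from $t4^{n}$ to $\{t^{\prime}4^{k}:k\geq1\}$ is at least $4^{n}\min\{|t-t^{\prime}|,\frac{1}{2}\}$, which is unbounded. By Proposition \ref{spec}, the maps $\theta_{t}$ have pairwise different spectra, and none of them is joining. Parts 2 and 3 now follow from Corollary \ref{count}, with $1$-acyclic equivalence in place of cell-like equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{metrics}, cell-like equivalence of the boundaries $Z_{t}$ partitions $[1,2]$ into countable classes. There are therefore $2^{\aleph_{0}}$ classes.
\end{proof}

\begin{remark}
The qualitative chain condition cannot distinguish the $Z_{t}$. The complex $X$ is one-ended, and it is semistable at infinity because $G$ is a one-relator group (\cite{MT}). By the theorem of Geoghegan--Swenson (\cite{GS}) each $Z_{t}$ is pointed $1$-movable, and so it is weakly chained (\cite{P}). The differences among these continua appear only when one measures how far the fine chains travel.
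\end{remark}

\begin{remark}
Part 2 of Theorem \ref{metrics} already shows that all but countably many $Z_{t}$ are inequivalent to the visual boundary of $(X,d_{0})$. In fact all of them are. That space has isolated flats, so its boundary is path connected by a theorem of Ben-Zvi (\cite{BZ}), and Part 3 applies. By Hruska--Kleiner (\cite{HK}), a group with isolated flats has only one visual boundary among its geometric actions. So $G$ itself cannot decide the narrower question for isometric actions mentioned in the Introduction.
\end{remark}

\end{document}
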